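# The entrance boundary of the augmented multiplicative coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin and Marckert proved that the component sizes and surpluses of the critical Erdős–Rényi graph converge, as a process, to an eternal augmented multiplicative coalescent built from one Brownian path and one Poisson process. We find all eternal augmented multiplicative coalescents and give each extreme one a representation of this kind. Besides the Aldous–Limic parameters, the boundary has two further infinite-dimensional parameters, which describe surplus coming from time $-\infty$. For every sequence of finite initial states in the Aldous–Limic regime, we give necessary and sufficient conditions for convergence as a process.

## 1. Introduction

### 1.1 Setting

A *state* is a countable multiset $z=\{(x_i,s_i)\}$ of blocks, with masses $x_i>0$ and surpluses $s_i\in\mathbb N_0$, such that $S(z)=\sum x_i^2<\infty$.

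Let $G(q)$, $q\ge0$, be the multigraph in which edges between $i\ne j$ arrive at rate $x_ix_j$ and loops at $i$ arrive at rate $x_i^2/2$. A component $C$ has mass and surplus
$$x(C)=\sum_{i\in C}x_i,\qquad s(C)=\sum_{i\in C}s_i+\operatorname{cyc}(C),$$
where $\operatorname{cyc}(C)$ is the number of edges outside a spanning tree. The process $Z_z(q)=\{(x(C),s(C))\}$ is the *augmented multiplicative coalescent* (AMC) of Bhamidi, Budhiraja and Wang [BBW]. It is Markov, as one sees by contracting components. An *eternal* AMC is a Markov process indexed by $\mathbb R$ with these transitions. It is *extreme* if its law is not a nontrivial mixture of eternal laws.

We use two state spaces, and write $\mathbb S$ for either:
$$\mathbb U=\Big\{z:\sum x_is_i<\infty\Big\}\ \subset\ \mathbb V=\Big\{z:\sum x_i1_{\{s_i>0\}}<\infty\Big\}.$$
The first is the space of [BBW, BM]. The second is the largest possible, since outside it every block instantly acquires infinite surplus.

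For $\mathbb U$ put $e(k)=k\in\mathbb R$. For $\mathbb V$ put $e(0)=0$ and let $e(k)$ be the $k$th unit vector of $\ell^1$. Write $\varphi(k)=\|e(k)\|$, and define
$$d(z,z')=\inf\Big\{\Big(\sum_i(x_i-x_i')^2\Big)^{1/2}+\sum_i\|x_ie(s_i)-x_i'e(s_i')\|\Big\}.$$
The infimum is over enumerations padded with infinitely many null blocks $(0,0)$. Both spaces are separable, and $\mathbb V$ is complete. Convergence for $d$ implies $\ell^2$ convergence of the ranked masses.

The space $\mathbb U_\downarrow$ of [BBW, BM] uses the same expression, evaluated on the enumerations by decreasing mass. The ranking map $\mathbb U\to\mathbb U_\downarrow$ is continuous at every state with distinct masses.

### 1.2 Previous results

For masses alone, Aldous [A] constructed the standard eternal coalescent, and Aldous and Limic [AL] classified all eternal versions. Limic [L] showed that each nonconstant extreme version arises by tilting a single Lévy-type path; see also Martin and Ráth [MR].

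With surplus, the following was known.

- [BBW] constructed the standard eternal AMC, and proved a "nearly Feller" property and finite-dimensional limit theorems.
- Broutin and Marckert [BM, Theorem 4] proved convergence of the Erdős–Rényi process in $D(\mathbb R,\mathbb U_\downarrow)$, with a Brownian–Poisson representation of the limit. They lifted this Brownian case to metric spaces in [BM2].
- Dhara, van der Hofstad, van Leeuwaarden and Sen [DHLS] obtained some non-standard AMCs as finite-dimensional limits of heavy-tailed configuration models. Broutin, Duquesne and Wang [BDW] obtained metric limits of multiplicative graphs at a fixed time.
- Corujo and Limic [CL1, CL2] encoded the AMC with finitely many blocks and rederived the standard limit at a fixed time. They leave general eternal versions to future work.

To my knowledge, the eternal AMCs had not been classified even when the masses are standard. I also know of no representation or functional limit theorem for the AMC covering the whole Aldous–Limic regime.

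### 1.3 Results

A parameter $\theta=(\kappa,\tau,c,m,\nu)$ consists of:

- an Aldous–Limic triple: $\kappa\ge0$, $\tau\in\mathbb R$ and a nonincreasing nonnegative $c\in\ell^3$, with $c\notin\ell^2$ if $\kappa=0$;
- integers $m_j\ge0$, normalised so that $m_j=0$ if $c_j=0$, and $m_j\ge m_{j+1}$ if $c_j=c_{j+1}$;
- a measure $\nu$ on $\mathbb N=\{1,2,\dots\}$.

We require
$$\mu(k)=\nu(k)+\sum_jc_j1_{\{m_j=k\}},\qquad k\ge1,$$
to have finite total mass $|\mu|$. Put
$$\psi(u)=\frac{\kappa u^2}2+\sum_jc_j(e^{-c_ju}-1+c_ju),\qquad \Phi=\psi^{-1}.$$

Take independently a Brownian motion $B$, variables $\xi_j\sim\mathrm{Exp}(c_j)$, a unit Poisson process $\Xi$ on $\mathbb R_+^2$, and a Poisson process $\mathcal P$ of intensity $du\otimes\nu$ on $\mathbb R_+\times\mathbb N$. Define
$$Y_t(u)=\sqrt\kappa B(u)-\frac{\kappa u^2}2+(t-\tau)u+\sum_jc_j\big(1_{\{\xi_j\le u\}}-c_ju\big),$$
$$\bar Y_t(u)=Y_t(u)-\inf_{[0,u]}Y_t,\qquad \mathcal M=\sum_jm_j\delta_{\xi_j}+\sum_{(u,k)\in\mathcal P}k\,\delta_u .$$
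An *excursion* is a maximal open interval $I$ on which $\bar Y_t>0$. Let $Z^\theta(t)$ have, for each excursion $I$, the block
$$\Big(|I|,\ \ \mathcal M(I)+\Xi\{(u,h):u\in I,\ h\le\bar Y_t(u)\}\Big).$$
The process of [BM] is the case $\theta=(1,0,0,0,0)$.

**Theorem 1 (entrance boundary).**

(a) For every $\theta$, $Z^\theta$ is an eternal AMC in $\mathbb V$. We take its càdlàg modification and call its law $P_\theta$.

(b) The laws $P_\theta$ are distinct. Together with the empty process, they are exactly the extreme eternal AMCs in $\mathbb V$. Every eternal AMC is a unique mixture of them.

(c) $Z^\theta$ takes its values in $\mathbb U$ almost surely if and only if $\sum_k\mu(k)\Phi(k)<\infty$. These $\theta$ give all nonempty extreme eternal AMCs in $\mathbb U$.

For example, standard masses have $\Phi(k)=\sqrt{2k}$. So the extreme eternal AMCs in $\mathbb U$ whose masses form Aldous's standard coalescent are indexed by all $\nu$ with $\sum\sqrt k\,\nu(k)<\infty$.

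Now let $z^n=\{(x_i^n,s_i^n)\}$ be finite states, ranked by mass, and put
$$\sigma_n=S(z^n),\quad c_i^n=\frac{x_i^n}{\sigma_n},\quad \gamma_n=\sum_i(c_i^n)^3,\quad \mu_n(k)=\sum_ic_i^n1_{\{s_i^n=k\}}\ \ (k\ge1).$$
Define $\psi_n,\Phi_n$ as $\psi,\Phi$, with $(0,c^n)$ in place of $(\kappa,c)$. Consider three conditions.

**(H1)** $\sigma_n\to0$, $\ \gamma_n\to\kappa+\sum c_j^3$, and $c_j^n\to c_j$ for each $j$.

**(H2)** $\mu_n\to\mu$ in $\ell^1$, and $\sum_i\delta_{(c^n_i,s^n_i)}\to\sum_j\delta_{(c_j,m_j)}$ vaguely on $(0,\infty)\times\mathbb N_0$.

**(H3)** $\lim_{K\to\infty}\limsup_n\rho_n(K)=0$, where $\rho_n(K)=\sum_{k>K}\mu_n(k)\Phi_n(k)$.

(H1) is the hypothesis of [AL] for the masses. If there is no initial surplus, (H2) and (H3) hold with $m=0$ and $\nu=0$.

**Theorem 2 (functional limit).** Assume (H1) and $q_n-1/\sigma_n\to-\tau$. Then $Z_{z^n}((q_n+\cdot)_+)\Rightarrow Z^\theta$

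(a) in $D(\mathbb R,\mathbb V)$ if and only if (H2) holds;

(b) in $D(\mathbb R,\mathbb U)$ if and only if (H2) and (H3) hold.

The same is true for the simple graphs obtained by deleting loops and repeated edges.

**Theorem 3 (ranked sequences).** After ranking, the convergence in Theorem 2(b) holds for finite-dimensional distributions in $\mathbb U_\downarrow$. If $c=0$, it holds in $D(\mathbb R,\mathbb U_\downarrow)$.

Take $n$ blocks $(n^{-2/3},0)$ and $q_n=n^{1/3}$. The simple graph at time $q_n+t$ is $G(n,p)$ with $p=1/n+(t+o(1))n^{-4/3}$, locally uniformly in $t$. Thus [BM, Theorem 4] and the multiplicative half of [BM, Theorem 2] are special cases.

For $c\neq0$ I prove Skorokhod convergence for the metric $d$ only, because I do not exclude ties at exceptional times. The additive coalescent is not treated here.

### 1.4 Results used

Apart from textbook probability, we use three facts from [AL, Theorems 2–4, Propositions 7 and 14].

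**(A1)** Under (H1), for fixed $t$, the ranked masses at time $1/\sigma_n+t$ converge in law in $\ell^2$ to the ranked excursion lengths of $\bar Y_t$, with $\tau=0$.

**(A2)** For every Aldous–Limic triple and every $t$, the set $\{\bar Y_t=0\}$ is a.s. Lebesgue-null.

**(A3)** Every eternal multiplicative coalescent $X$ is a mixture of the constant processes $(y,0,\dots)$, $y\geq 0$, and of processes indexed by the triples $(\kappa,\tau,c)$. The latter have the excursion lengths of $\bar Y_t$ as marginals, and a.s., as $t\to-\infty$,
$$t+\frac1{\sum_iX_i(t)^2}\to\tau,\qquad |t|^3\sum_iX_i(t)^3\to\kappa+\sum_jc_j^3,\qquad |t|X_j(t)\to c_j .$$

Say that $z^n\to z$ *locally* if $S(z^n)\to S(z)$ and the point measures of blocks converge vaguely on $(0,\infty)\times\mathbb N_0$. Matching the large blocks shows that local convergence in law implies convergence in law in $\mathbb S$, provided that for every $\eta>0$
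$$\lim_{\delta\to0}\limsup_n\ \mathbb P\Big(\sum_{i:\,x_i^n\le\delta}x_i^n\varphi(s_i^n)>\eta\Big)=0. \tag{1}$$
By Fatou's lemma, (1) also forces the limit to lie in $\mathbb S$.

## 2. A uniform Feller property

**Lemma 4.** If $z\in\mathbb S$, then $Z_z$ is càdlàg in $\mathbb S$ and jumps only when an edge arrives. If $z^n\to z$ in $\mathbb S$, the processes can be coupled so that $\sup_{q\le T}d(Z_{z^n}(q),Z_z(q))\to0$ in probability for every $T$.

*Proof.* Let $Z^J$ be the process of the subgraph $G^J$ induced on $\{1,\dots,J\}$. Cycles include loops and pairs of parallel edges. A *lollipop* is a self-avoiding path together with one more edge, from its last vertex to one of its vertices. Paths may consist of a single vertex. Put
$$\Delta_J=\sum_{\text{paths from }i\text{ to }j}x_i\big(x_j+\varphi(s_j)\big)+\sum_{\text{lollipops from }i}x_i ,$$
summing over the self-avoiding paths and lollipops of $G(T)$ that visit a vertex larger than $J$.

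*First moment.* Let $\alpha_i=Tx_i^2$ and
$$H=\sum_{k\ge0}(k+1)\sum_{i_1,\dots,i_k\text{ distinct}}\alpha_{i_1}\cdots\alpha_{i_k}=\int_0^\infty re^{-r}\prod_i(1+r\alpha_i)\,dr .$$
The terms containing an index larger than $J$ have sum
$$H_J\le\Big(\sum_{i>J}\alpha_i\Big)\int_0^\infty r^2e^{-r}\prod_i(1+r\alpha_i)\,dr .$$
If $\sum_{i>L}\alpha_i\le\frac12$, the product is at most $(1+r\max\alpha_i)^Le^{r/2}$. So both integrals are finite. Multiplying edge intensities along each path or lollipop gives
$$\mathbb E\Delta_J\le\Big(T^{-1}+\max_ix_i+\sum_jx_j\varphi(s_j)\Big)H_J+H\sum_{j>J}x_j\varphi(s_j). \tag{2}$$
This is finite and tends to $0$ as $J\to\infty$.

*Pathwise bound.* Fix $q\le T$. Give vertex $j$ weight $\varphi(s_j)$ and each cycle weight $1$, and let $w(C)$ be the total weight in $C$. Below, $C$ runs over components of $G(q)$ and $D$ over those of $G^J(q)$.

Since $\varphi$ is subadditive and $\operatorname{cyc}$ is the dimension of the span of the cycles,
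$$\varphi(s(C))\le w(C),\qquad \varphi(s(C)-s(D))\le w(C)-w(D)\quad(D\subset C).$$
Put
$$a_C=x(C)^2-\sum_{D\subset C}x(D)^2,\qquad b_C=x(C)w(C)-\sum_{D\subset C}x(D)w(D).$$
If a vertex is joined to another vertex, or to a cycle, in $G(q)$ but not in $G^J(q)$, this is witnessed by a path or lollipop counted in $\Delta_J$. Hence $\sum_C(a_C+b_C)\le\Delta_J$. The case $J=0$ shows that all these quantities are finite and that $Z_z(q)\in\mathbb S$.

Match each $C$ to its heaviest subcomponent $D$, or to a null block if there is none. Match the other subcomponents to null blocks. We have
$$a_C\ge(x(C)-x(D))^2,\quad b_C\ge(x(C)-x(D))w(C),\quad b_C\ge x(D)(w(C)-w(D)).$$
So the squared mass cost of $C$ is at most $2a_C$. As $\|e(k)-e(l)\|\le2\varphi(|k-l|)$, its surplus cost is at most
$$2(x(C)-x(D))w(C)+2x(D)(w(C)-w(D))\le4b_C .$$
Therefore
$$\sup_{q\le T}d(Z_z(q),Z^J(q))\le\sqrt{2\Delta_J}+4\Delta_J . \tag{3}$$
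The same bound holds for the graphs $G(q-)$. Since $\Delta_J\downarrow0$ a.s., the first assertion follows.

For the second, enumerate the $z^n$ so that their cost against a fixed enumeration of $z$ tends to $0$. Then (2) tends to $0$ as $J\to\infty$, uniformly in $n$. Generate the edges of each pair of indices, for all $n$, by thinning one planar Poisson process. For fixed $J$, the graphs $G^J$ for $z^n$ and $z$ coincide on $[0,T]$ with probability tending to $1$. Now apply (3). ∎

## 3. Finite systems

Fix a finite state $z^n$, and drop the index $n$ from $x_i,s_i,c_i,\sigma,\gamma$. Write
$$q=1/\sigma+t,\qquad a=\sigma q=1+\sigma t,\qquad Z^n(t)=Z_{z^n}(q).$$
Take independent $\xi_i\sim\mathrm{Exp}(c_i)$. Using $\sum c_i^2=1/\sigma$, define
$$W_n(u)=\sum_ic_i\big(1_{\{\xi_i\le u\}}-c_iu\big),\qquad Y^n_t(u)=aW_n(u)+tu=q\sum_ix_i1_{\{\xi_i\le u\}}-\frac u\sigma .$$
Let $\Pi(q)$ be the partition that groups the indices whose $\xi_i$ lie in the same excursion of $Y^n_t$ above its infimum, left endpoint included. A block $C$ corresponds to the interval $[\xi_C,\xi_C+ax(C)]$, where $\xi_C=\min_{i\in C}\xi_i$. Its *depth* is $E_C=-Y^n_t(\xi_C-)$.

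Part (i) of the next lemma is known [L, MR] and goes back to Armendáriz; our proof uses the particle picture of [MR]. Versions of (ii) appear in [BM2, CL2].

**Lemma 5.** (i) $\Pi$ has the law of the component partition process of $G$. Given $(\Pi(r))_{r\le q}$, the depths at time $q$ are independent, with $E_C\sim\mathrm{Exp}(x(C))$.

(ii) The excursion of $C$ has area $aA_C(q)$, where
$$A_C(q)=\frac12\int_0^q\sum_{D\in\Pi(r),\,D\subset C}x(D)^2\,dr.$$

*Proof.* (i) We have $E_C=\xi_C/\sigma-q\sum_{D\text{ before }C}x(D)$, and consecutive blocks merge when their depths meet. At $q=0$ the depths are independent exponentials with the stated rates.

Fix an order of the blocks. Evolution for a time $h$ translates the set of configurations with no collision onto the set of all positive configurations in that order. The density at the initial point equals the density at its image times $\exp(-h\sum_{\{C,D\}}x(C)x(D))$. So this factor is the probability of no merger, and given no merger the law of the depths is unchanged.

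If $C$ immediately precedes $D$, their depths approach at speed $x(C)$. Adding the two possible orders, they collide at depth $y$ with rate density
$$x(C)x(D)\cdot\big(x(C)+x(D)\big)e^{-(x(C)+x(D))y},$$
times the unchanged density of the other depths. Thus they merge at rate $x(C)x(D)$, and the depths after the merger are again independent exponentials with the right rates. Iterate.

(ii) Direct integration gives the area
$$a\Big[\tfrac12qx(C)^2-\sum_{i\in C}x_i(\xi_i-\xi_C)/\sigma\Big].$$
The bracket vanishes at $q=0$ and has derivative $x(C)^2/2$ between mergers. It is additive at a merger of $C$ with the next block $D$, because then $\xi_D-\xi_C=\sigma qx(C)$. ∎

Given the partition process, edges that close a cycle arrive in each block $D$ at rate $x(D)^2/2$. So $\operatorname{cyc}(C)$ counts the points of a Poisson process in the *history* $\{(r,D):r\le q,\ D\in\Pi(r),\ D\subset C\}$, which has intensity $A_C(q)$. We may therefore build $Z^n$ from the $\xi_i$ and independent Poisson noise.

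The next bound uses the ghost field of percolation theory [AB]. Let $C(i)$ be the component of $i$ in $G(q)$.

**Lemma 6.** For $y>0$ there is $r\geq0$ with $a\psi_n(r)\le y+tr$ such that
$$\mathbb E[1\wedge yx(C(i))]\le2c_ir\quad\text{for all }i.$$
In particular, for $t\le0$,
$$\mathbb E[1\wedge yx(C(i))]\le2c_i\Phi_n(y). \tag{4}$$

*Proof.* Colour each vertex $j$ green with probability $1-e^{-yx_j}$, independently. The probability that $C(i)$ contains a green vertex is $p_i=\mathbb E[1-e^{-yx(C(i))}]$. Put $g=\sum x_jp_j$ and $r=\sigma(y+qg)$.

Delete $i$, and let $g_i$ be the total mass of the remaining components that contain a green vertex. Then $\mathbb Eg_i\le g$, so by Jensen's inequality
$$p_i=\mathbb E\big[1-e^{-x_i(y+qg_i)}\big]\le1-e^{-c_ir}.$$
Summing gives $g\le\sigma\sum c_j(1-e^{-c_jr})=r-\sigma\psi_n(r)$. Substituting in $r=\sigma y+ag$ gives $a\psi_n(r)\le y+tr$.

Finally, $1\wedge v\le2(1-e^{-v})$. For (4), use the case $t=0$ and monotonicity in $t$. ∎

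Suppose that $\mathbb E[\delta\wedge x(C(i))]\le\varepsilon c_i$ for all $i$. Inserting a cycle merges the components of its vertices. Hence the Mecke formula gives, for the cycles $\Gamma$ of length $k\ge1$,
$$\mathbb E\sum_{|\Gamma|=k}\delta\wedge x(C(\Gamma))\le\frac1{2k}\sum_{i_1,\dots,i_k}\ \prod_{l=1}^k(qx_{i_l}^2)\ \sum_{l=1}^k\varepsilon c_{i_l}=\frac\varepsilon2\,\sigma\gamma a^k . \tag{5}$$

We also need a lower bound matching (4). Put $R_K(z)=\sum x_is_i1_{\{s_i>K\}}$.

**Lemma 7.** If $K\ge1$ and $\gamma^{1/3}|\mu_n|\Phi_n(K)+\sqrt{\gamma\Phi_n(K)}\le K/8$, then
$$\mathbb E\big[1-e^{-R_K(Z^n(0))}\big]\ge\tfrac34\big(1-e^{-\rho_n(K)/8}\big).$$

*Proof.* For a set $A$ of indices, the corresponding part of $W_n$ is $W^A=M^A-D^A$, where
$$M^A(u)=\sum_{i\in A}c_i\big(1_{\{\xi_i\le u\}}-c_i(u\wedge\xi_i)\big),\qquad D^A(u)=\sum_{i\in A}c_i^2(u-\xi_i)_+ . \tag{6}$$
Here $M^A$ is a martingale with $\langle M^A\rangle_u=\sum_Ac_i^3(u\wedge\xi_i)$. The process $D^A$ is increasing, with mean $\sum_Ac_i(e^{-c_iu}-1+c_iu)\le\psi_n(u)$.

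Take $A=\{i:s_i\le K\}$ and $b=\sum_{i\notin A}c_i^2\le\gamma^{1/3}|\mu_n|$. Put $W'(u)=W^A(u)-bu$. Then $W'\le W_n$, and $W'$ is independent of $(\xi_i)_{i\notin A}$.

For $k>K$ let $u_k=\Phi_n(k)/8$ and $F_k=\{\inf_{[0,u_k]}W'\ge-k\}$. Doob's inequality for the submartingale $-W'$ gives
$$\mathbb P(F_k^c)\le\frac{\psi_n(u_k)+bu_k+\sqrt{\gamma u_k}}k\le\frac14 .$$
Here we used that $\psi_n$ is convex and $\Phi_n(k)/k$ is nonincreasing.

Let $F$ be the event that, for some $i\notin A$, $F_{s_i}$ occurs and $\xi_i\le u_{s_i}$. Then $\mathbb P(F\mid W')=1-e^{-\Lambda}$, with
$$\Lambda=\sum_{k>K}\mu_n(k)u_k1_{F_k}\le\rho_n(K)/8,\qquad \mathbb E\Lambda\ge\tfrac34\,\rho_n(K)/8.$$
By concavity, $\mathbb P(F)\ge\frac34(1-e^{-\rho_n(K)/8})$.

Write $s^0(C)=\sum_{i\in C}s_i\le s(C)$. On $F$, some block at time $t=0$ has $s^0(C)>K$ and $E_C\le s^0(C)$. By Lemma 5(i), the conditional probability of this given the partition is
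$$1-\exp\Big(-\sum_Cx(C)s^0(C)1_{\{s^0(C)>K\}}\Big)\le1-e^{-R_K(Z^n(0))}.\qquad∎$$

## 4. Convergence

Under (H1), $\sum_i(c_i^n)^3\delta_{c^n_i}\to\kappa\delta_0+\sum_jc_j^3\delta_{c_j}$ weakly. Hence $\psi_n\to\psi$ and $\Phi_n\to\Phi$ pointwise. Since $\kappa>0$ or $c\notin\ell^2$,
$$\psi(u)/u\to\infty\quad\text{and}\quad\Phi(u)/u\to0\qquad(u\to\infty). \tag{7}$$
In Lemmas 8 and 9 we assume (H1) and (H2), and take $\tau=0$.

**Lemma 8.** Let $\mathcal M_n=\sum_is_i^n\delta_{\xi^n_i}$. Then $(W_n,\mathcal M_n)\Rightarrow(Y_0,\mathcal M)$ for the Skorokhod and vague topologies.

*Proof.* Reorder the blocks so that $\sup_i|c_i^n-c_i|\to0$, and $s_j^n\to m_j$ whenever $c_j>0$. Choose $J_n\to\infty$ so slowly that $(c_i^n1_{\{i\le J_n\}})\to c$ in $\ell^3$ and the contribution of $i\le J_n$ to $\mu_n$ tends to $\mu-\nu$ in $\ell^1$. Note that $\max_{i>J_n}c_i^n\to0$.

With $\gamma_A=\sum_A(c^n_i)^3$, the decomposition (6) gives
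$$\mathbb E\sup_{[0,L]}|W^A|\le2\sqrt{\gamma_AL}+\gamma_AL^2/2. \tag{8}$$
We split the indices into three independent groups.

*Indices $i\le J_n$.* For fixed $J$, the contributions of $i\le J$ to $W_n$ and $\mathcal M_n$ converge jointly. Those of $J<i\le J_n$ are negligible as $n\to\infty$ and then $J\to\infty$. For the walk this follows from (8), and for the measure from $\mathbb P(\xi_i^n\le L)\le Lc_i^n$. This group produces the jump part of $Y_0$ together with $\sum m_j\delta_{\xi_j}$.

*Indices $i>J_n$ with $s_i^n>0$.* Here $\gamma_A\le|\mu_n|\max_{i>J_n}(c_i^n)^2\to0$, so $W^A\to0$. By the Poisson limit theorem for null arrays, the points $(\xi_i^n,s_i^n)$ converge to $\mathcal P$, as finite point processes on each $[0,L]\times\mathbb N$.

*Indices $i>J_n$ with $s_i^n=0$.* Here $\gamma_A\to\kappa$ and the largest jump tends to $0$. So $\langle M^A\rangle_u\to\kappa u$ in $L^1$, and $M^A\Rightarrow\sqrt\kappa B$ by the martingale functional central limit theorem. The increasing process $D^A(u)$ has mean tending to $\kappa u^2/2$ and variance at most $u^3\sum_A(c_i^n)^5\to0$. It therefore converges to $\kappa u^2/2$ locally uniformly in probability. ∎

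**Lemma 9.** The finite-dimensional distributions of $Z^n$ converge locally to those of $Z^\theta$.

*Proof.* Fix $t$. Removing the jump at $\xi_j$ from $Y_t$ leaves a process that is independent of $\xi_j$. It is of the same type, with $c_j$ deleted and $t$ replaced by $t-c_j^2$. By (A2), $\bar Y_t(\xi_j-)>0$ a.s.

It follows that $\bar Y_t$ is bounded away from $0$ on compact subsets of its excursions. Using (A2) again for $\mathcal P$, every atom of $\mathcal M$ lies inside an excursion.

By Skorokhod representation, let the convergence in Lemma 8 hold a.s. The reflected paths then converge too. Let $f_n(u,v)$ and $f(u,v)$ indicate that $u$ and $v$ lie in one excursion of $Y^n_t$ and of $Y_t$, respectively. Every compact subinterval of a limiting excursion eventually lies in one excursion of $Y^n_t$. So $\liminf f_n\ge f$, and $\iint(f-f_n)_+\to0$ a.s.

By (A1),
$$\iint f_n=a^2S(Z^n(t))\ \Rightarrow\ S(Z^\theta(t))=\iint f .$$
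If real variables satisfy $\liminf V_n\ge V$ a.s. and $V_n\Rightarrow V$, then $V_n\to V$ in probability, as one sees by comparing $\mathbb E\arctan V_n$ with $\mathbb E\arctan V$. Hence $\iint|f_n-f|\to0$ in probability.

Let $I$ be a limiting excursion, and let $I_n$ be the excursion of $Y^n_t$ containing its midpoint. On $(I_n\setminus I)\times(I_n\cap I)$ we have $f_n-f=1$. So the endpoints of $I_n$ converge in probability to those of $I$. Its area converges as well, and $\mathcal M_n(\overline{I_n})\to\mathcal M(I)$. Since $S$ converges, the blocks not matched in this way to one of the $L$ longest excursions have vanishing $\ell^2$ norm as $n\to\infty$ and then $L\to\infty$.

All this holds simultaneously at finitely many times. It remains to treat the cycles. Two blocks taken at times $t\le t'$ have nested histories if the blocks are nested, and disjoint histories otherwise. The regions under the limiting excursions obey the same rule, because $\bar Y_t$ increases with $t$. For finitely many matched excursions, the two nesting patterns agree with probability tending to $1$.

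By Lemma 5(ii) and $a\to1$, the intensities of the histories converge to the areas of the regions. For a given nesting pattern, the joint law of the Poisson counts is continuous in these numbers. So the conditional joint law of the cycle counts converges to that of the $\Xi$-counts. ∎

### Sufficiency in Theorem 2

First take $\tau=0$ and $q_n=1/\sigma_n$, and fix $t<0$. By (4),
$$\mathbb E[\delta\wedge x(C(i))]\le\varepsilon_n(\delta)c^n_i,\qquad\text{where }\varepsilon_n(\delta)=2\delta\Phi_n(1/\delta).$$
By (7), $\lim_{\delta\to0}\lim_n\varepsilon_n(\delta)=0$. We have
$$\sum_{C:\,x(C)\le\delta}x(C)\varphi(s(C))\le\sum_\Gamma\delta\wedge x(C(\Gamma))+\sum_i\varphi(s_i^n)\big(\delta\wedge x(C(i))\big).$$
Summing (5) over $k$, with $1-a=\sigma_n|t|$, the first sum has mean at most $\varepsilon_n(\delta)\gamma_n/(2|t|)$.

For $\mathbb V$, the second sum has mean at most $\varepsilon_n(\delta)|\mu_n|$. For $\mathbb U$, its terms with $s_i^n\le K$ have total mean at most $K\varepsilon_n(\delta)|\mu_n|$. For the others, (4) gives
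$$\mathbb E\Big[1\wedge\sum_{i:\,s_i^n>K}s_i^nx(C(i))\Big]\le2\rho_n(K),$$
which (H3) controls. So (1) holds, and $Z^n(t)\Rightarrow Z^\theta(t)$ in $\mathbb S$.

By Lemma 4 and the Markov property, $Z^n$ converges in $D([t,\infty),\mathbb S)$ to the AMC started from $Z^\theta(t)$. By Lemma 9, this AMC has the finite-dimensional distributions of $Z^\theta$. As $t<0$ was arbitrary, $Z^\theta$ is an eternal AMC in $\mathbb S$, with no fixed discontinuities, and $Z^n\Rightarrow Z^\theta$ in $D(\mathbb R,\mathbb S)$. A convergent time shift gives general $q_n$ and $\tau$.

### Simple graphs

Up to time $1/\sigma_n+T$, with $T>0$, passing to the simple graph changes the state by at most $2\sum_{|\Gamma|\le2}x(C(\Gamma))$, evaluated at the final time.

By (7), choose $r_0$ with $\psi(r_0)>1+Tr_0$. Lemma 6 and convexity give $\mathbb E[1\wedge x(C(i))]\le2r_0c_i^n$ for large $n$. By (5) with $\delta=1$ and $k\le2$, the sum tends to $0$ in probability. Only (H1) was used, so both directions of Theorem 2 transfer to simple graphs.

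### Theorem 1(a), and sufficiency in Theorem 1(c)

It is enough to find states $z^n$ satisfying the hypotheses for a given $\theta$. Any finite positive vector $c^n$ arises from the masses $x_i^n=c_i^n/\sum_j(c_j^n)^2$. Choose the following pairs $(c_i^n,s_i^n)$:

- $(c_j,m_j)$ for $j\le n$ with $c_j>0$;
- $\lfloor\kappa n^3\rfloor$ copies of $(1/n,0)$;
- $\lfloor n\nu(k)\rfloor$ copies of $(1/n,k)$, for each $k\ge1$.

Then (H1) and (H2) hold, and $\mu_n\le\mu$.

Now reset to $0$ all surpluses larger than $K_n$, where $K_n\to\infty$ so slowly that $\Phi_n(k)\le2\Phi(k)$ for $1\le k\le K_n$. This preserves (H1) and (H2). It gives (H3) if $\sum\mu(k)\Phi(k)<\infty$. ∎

## 5. Necessity and classification

**Lemma 10.** If $P_\theta=\int P_{\theta'}\,\pi(d\theta')$, then $\pi=\delta_\theta$. In particular, the $P_\theta$ are distinct.

*Proof.* By (A3), $(\kappa,\tau,c)$ can be read from the path.

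We show that $m$ can be read from it too. Let $t\to-\infty$ through the integers, and for $c_j>0$ let $I_j(t)$ be the excursion containing $\xi_j$. By right continuity,
$$Y_t(\xi_j+h)-Y_t(\xi_j-)=c_j-|t|h+o(1)\qquad(h\downarrow0),$$
with an error independent of $t$. So $\liminf|t||I_j(t)|\ge c_j$.

By (A3) all excursion lengths tend to $0$ uniformly. Thus $I_j(t)$ shrinks to $\{\xi_j\}$, and any two of these intervals are eventually distinct. Also $|t|$ times the $j$th largest length tends to $c_j$. Comparing sums of the first $J$ lengths shows that $|t||I_j(t)|\to c_j$, and that these intervals account for all lengths of order $1/|t|$.

Since $\mathcal M$ and $\Xi$ are locally finite, the surplus of $I_j(t)$ is eventually $m_j$. Hence $\sum_i\delta_{(|t|x_i(t),s_i(t))}\to\sum_j\delta_{(c_j,m_j)}$ vaguely, almost surely. So $\pi$-a.e. $\theta'$ differs from $\theta$ at most in $\nu$.

Fix $w\in(0,1)$, and put
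$$\Lambda_\nu=\sum_k\nu(k)(1-w^k),\qquad Q_\nu(A)=\mathbb E\sum_i1_{\{x_i(\tau)\in A\}}w^{s_i(\tau)} .$$
The measure $Q_\nu$ is $\sigma$-finite on $(0,\infty)$, since (4) and Fatou's lemma give $\mathbb E\sum x_i(\tau)(1\wedge x_i(\tau))\le2\Phi(1)$. Integrating out $\mathcal P$ gives $Q_\nu(dx)=e^{-x\Lambda_\nu}Q_0(dx)$. Therefore
$$e^{-x\Lambda_\nu}=\int e^{-x\Lambda_{\nu'}}\,\pi(d\theta')\qquad\text{for }Q_0\text{-a.e. }x.$$
There are arbitrarily short excursions, so this holds for two different values $x>0$. The equality case of Jensen's inequality gives $\Lambda_{\nu'}=\Lambda_\nu$ for $\pi$-a.e. $\theta'$. Letting $w$ run over the rationals gives $\nu'=\nu$. ∎

**Lemma 11.** Assume (H1) and $q_n-1/\sigma_n\to-\tau$. Suppose that the finite-dimensional distributions of $Z_{z^n}(q_n+\cdot)$ at rational times converge in $\mathbb V$. Then (H2) holds for some $(m,\nu)$, and the limit is the corresponding $P_\theta$.

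*Proof.* Suppose first that $(\mu_n)$ is relatively compact in $\ell^1$. Then $s_j^n$ is bounded for each $j$ with $c_j>0$. So every subsequence has a further one along which $\mu_n\to\mu$ and all these $s_j^n$ converge, say to $m_j$. By Fatou's lemma, $\nu(k):=\mu(k)-\sum_jc_j1_{\{m_j=k\}}\ge0$.

Thus (H2) holds along that subsequence, after reordering ties. By Section 4 the limit is $P_\theta$. By Lemma 10, $\theta$ does not depend on the subsequence, so (H2) holds along the whole sequence.

It remains to prove relative compactness. Let $N_n(\delta)$ be the largest surplus of a block of mass greater than $\delta$ at time $1/\sigma_n$, or $0$ if there is no such block. This functional increases with time and is bounded on compact subsets of $\mathbb V$. Using the hypothesis at a rational $t>\tau$, we see that $(N_n(\delta))_n$ is tight for each $\delta>0$. Lowering initial surpluses can only lower $N_n(\delta)$.

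If compactness fails, one of two cases occurs along a subsequence.

*Case 1: $|\mu_n|\to\infty$.* Fix $L$. Among the blocks with positive surplus, choose a set with $\max c_i^n\to0$ and $\sum c_i^n\to L$. Give these blocks surplus $1$ and all others $0$. Then (H2) holds with $m=0$ and $\nu=L\delta_1$. If $X_1$ is the longest limiting excursion length, Lemma 9 gives
$$\liminf_n\mathbb P(N_n(\delta)\ge K)\ge\mathbb P\big(X_1>\delta,\ \mathrm{Poisson}(LX_1)\ge K\big).$$
Letting $L\to\infty$ gives the lower bound $\mathbb P(X_1>\delta)$ for every $K$. For small $\delta$ this contradicts tightness.

*Case 2: $\mu_n([K_n,\infty))\ge\eta>0$ with $K_n\to\infty$.* Choose a set $A_n$ of blocks with $s_i^n\ge K_n$ and $\eta\le\sum_{A_n}c_i^n\le\eta+\max_ic_i^n$. Along a further subsequence, the surpluses $1_{A_n}$ satisfy (H2) with a nonzero limit $\mu$. So for some $\delta,p>0$, with probability $p$ a limiting excursion longer than $\delta$ contains an atom of the corresponding $\mathcal M$.

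Applying Lemma 9 to the surpluses $K1_{A_n}$ gives $\liminf_n\mathbb P(N_n(\delta)\ge K)\ge p$ for every $K$. This is again a contradiction. ∎

### Necessity in Theorem 2

Lemmas 10 and 11 give (H2).

Suppose that the convergence holds in $\mathbb U$. By (7), for every large $K$ the hypothesis of Lemma 7 holds for all large $n$. The map $R_K$ is continuous on $\mathbb U$, and $Z^\theta$ is a.s. continuous at $\tau$. Hence
$$\tfrac34\Big(1-e^{-\limsup_n\rho_n(K)/8}\Big)\le\mathbb E\big[1-e^{-R_K(Z^\theta(\tau))}\big]. \tag{9}$$
The right side tends to $0$ as $K\to\infty$, which gives (H3). Theorem 2 is proved. ∎

### Proof of Theorem 1(b)

Let $Z$ be an eternal AMC in $\mathbb V$, and let $\mathcal T$ be its tail $\sigma$-field at $-\infty$. Let $Q_\omega$ be a regular conditional law of $(Z(t))_{t\in\mathbb Q}$ given $\mathcal T$.

Apply the Markov property and backward martingale convergence to a countable convergence-determining class. For almost every $\omega$, the AMC started at time $-n$ from $z^n=Z(-n,\omega)$ converges to $Q_\omega$ in finite-dimensional distributions. Fix such an $\omega$ for which one of the alternatives in (A3) also holds.

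Suppose that the masses are constantly $(y,0,\dots)$. If $y>0$, the surplus at time $0$ dominates a Poisson variable of mean $ny^2/2$ and is not tight. So $y=0$, and $Q_\omega$ is the law of the empty process.

Otherwise, (A3) says that the $z^n$ satisfy (H1) and that $n-1/\sigma_n\to-\tau$. These states may be infinite, so we keep only their $J_n\ge n$ largest blocks. Choose $J_n$ so large that:

- $1/\sigma_n$, $\gamma_n$ and $\mu_n$ (in $\ell^1$) change by at most $1/n$;
- with probability at least $1-1/n$, the process changes by at most $1/n$ during its first $2n$ units of time.

The second requirement can be met by (2) and (3). Lemma 11, with $q_n=n$, now gives $Q_\omega=P_{\vartheta(\omega)}$. The parameter $\vartheta$ is given by the limits in (A3) and (H2), so it is a fixed measurable function of the path.

The law of an eternal AMC is determined by rational times. Hence $Z$ is a mixture of the $P_\theta$ and the empty process.

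Applying this to $Z^\theta$ and using Lemma 10 shows that $\vartheta=\theta$ almost surely under $P_\theta$. So in any mixture, the mixing measure is the law of $\vartheta$, and it is unique. Conversely, every mixture is an eternal AMC. Mixing is therefore an affine bijection, and the extreme laws correspond to point masses. ∎

### Necessity in Theorem 1(c)

Suppose that $\sum\mu(k)\Phi(k)=\infty$. Let $\theta'$ be obtained by resetting to $0$ all $m_j>K'$ and restricting $\nu$ to $\{1,\dots,K'\}$. The approximating states of Section 4 for $\theta'$ converge in $\mathbb U$, so (9) applies to them. It does so for all $K\ge K_0$, where $K_0$ is independent of $K'$ because $|\mu_n|\le|\mu|$.

Surpluses under $\theta$ dominate those under $\theta'$. Thus
$$\mathbb E\big[1-e^{-R_K(Z^\theta(\tau))}\big]\ge\tfrac34\Big(1-\exp\Big(-\tfrac18\sum_{K<k\le K'}\mu(k)\Phi(k)\Big)\Big).$$
Let $K'\to\infty$ and then $K\to\infty$. We obtain $\mathbb P(Z^\theta(\tau)\notin\mathbb U)\ge\frac34$.

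The same holds at all later times, since $\sum x_is_i$ increases with time. So the mixing measure of a $\mathbb U$-valued eternal AMC gives no mass to such $\theta$. With (b), this completes Theorem 1. ∎

## 6. Proof of Theorem 3

By the continuous mapping theorem, it suffices to exclude equal masses in the limit. We do this at a fixed time in general. When $c=0$ we do it at all times, including left limits.

**Fixed times.** By (A2), $Z^\theta(t-1)$ has infinite total mass. Run the graph from this state for one unit of time, and fix two vertices $i\ne j$. Condition on the graph with $i$ and $j$ removed, whose components have masses $y_k$, and on the edges at $i$.

If $i$ and $j$ are not connected, then $x(C(i))$ equals a value determined by the conditioning, and
$$x(C(j))=x_j+\sum_ky_k\epsilon_k .$$
The sum is over the components not adjacent to $i$, and the $\epsilon_k$ are independent Bernoulli variables with means $1-e^{-x_jy_k}$. These means tend to $0$ and have infinite sum. By Lévy's theorem on convergent series of independent discrete variables, the series has no atoms. So a.s. there is no tie at time $t$.

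**Left limits.** Jumps occur only at edge arrivals (Lemma 4). By the Mecke formula and the fixed-time result, a.s. there is no tie just before any arrival. It remains to exclude ties in $Z^\theta(t)$ for all $t$ when $c=0$.

**A Brownian fact.** Let $B^1,B^2$ be independent Brownian motions of variance $\kappa$, and fix $v_1,v_2>0$. Let $L_i(t)\in(0,\infty]$ be the right-continuous version of the length of the excursion of $B^i(u)+tu$ that contains $v_i$. We claim that for almost every $h$,
$$\mathbb P\big(\exists t:\ L_1(t)=L_2(t+h)<\infty\big)=0. \tag{10}$$

Increasing $t$ strictly moves the right endpoint of a finite excursion. So $L_i$ is strictly increasing while finite. It has limits $0$ and $\infty$, and hence a continuous inverse $T_i:(0,\infty)\to\mathbb R$.

For rational $t_0$, the excursions at time $t_0$ cover almost every point. After $t_0$, therefore, $L_i$ is the sum of the lengths of those it has absorbed, and is a pure jump function. So the closure $F_i$ of its range is Lebesgue-null.

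For fixed $t$, the law of $L_i(t)$ on $(0,\infty)$ is absolutely continuous. Indeed, given the path up to $v_i$, the remaining length is a first passage time of Brownian motion with drift. By independence and Fubini's theorem,
$$dT_1(F_2)=\mathrm{Leb}\{t:L_1(t)\in F_2\}=0\quad\text{a.s.},$$
and likewise $dT_2(F_1)=0$.

Every $h$ for which the event in (10) occurs lies in $(T_2-T_1)(F_1\cap F_2)$. This set has Lebesgue measure at most $dT_1(F_2)+dT_2(F_1)=0$. Fubini's theorem gives (10).

**Conclusion.** Suppose that $Z^\theta(t)$ has two blocks of the same mass $\ell$. As rational $t'\downarrow t$, $Y_{t'}$ has two distinct excursions with lengths tending to $\ell$. They stay inside the finitely many excursions longer than $\ell/2$ at a fixed later rational time. Along a subsequence they converge to intervals $(g_1,d_1)$ and $(g_2,d_2)$ with $d_1\le g_2$.

Choose a rational point in each interval. The excursions containing these points are nested in $t'$, are distinct for $t'$ near $t$, and have strictly increasing right endpoints. So $d_1<g_2$. Choose rationals $r\in(d_1,g_2)$ and $r'>d_2$.

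For $t'$ near $t$, the two excursions are then excursions of the tilts of the separate pieces
$$(Y_0(u))_{u\le r}\qquad\text{and}\qquad(Y_0(r+u)-Y_0(r))_{u\le r'-r}.$$
By the Cameron–Martin theorem, for every $h$ the joint law of these pieces is equivalent to that of the corresponding pieces of $B^1(u)$ and $B^2(u)+hu$. Choose $h$ satisfying (10). The event then has probability zero for each choice of the rationals, and there are countably many choices. ∎
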